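# When dynamic graph streaming is linear sketching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly all algorithms for dynamic graph streams are linear sketches, and many lower bounds are known only for linear sketches. The theorems that turn an algorithm into a sketch run it on multigraphs, so they do not cover algorithms that rely on the graph being simple. We prove such a theorem for simple graph streams. Suppose the final graph has at most $m$ edges and the vertex set has size at least a sufficiently large polynomial in $m$. Then every one-pass $s$-bit algorithm for an isomorphism-invariant problem can be replaced by a linear sketch of $O(s\log m)$ bits. As a consequence we determine, up to logarithmic factors, the space needed to count any fixed connected subgraph when the final graph has bounded degree. For triangles it is $\tilde\Theta(m/T^{2/3})$, against $\tilde O(m/T)$ without deletions. We also show that the equivalence fails for dense graphs. There is a graph problem on $n$ vertices that takes $\tilde O(n)$ bits on simple dynamic streams, while every linear sketch for it needs $\tilde\Omega(n^2)$ bits.

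## 1 Introduction

A dynamic graph stream describes a graph by a sequence of edge insertions and deletions. An algorithm reads the sequence once, using little memory, and then answers a question about the final graph. The standard tool is a *linear sketch*, a short linear function of the adjacency vector [1]. A basic question is whether any other technique can do better.

**Triangle counting with deletions.** Bulteau, Froese, Kutzkov and Pagh [5] took up a problem from the 2006 IITK workshop on data streams: can triangles be counted as cheaply with deletions as without them? Consider bounded-degree graphs with $m$ edges and $T$ triangles. Without deletions, $\tilde O(m/T)$ bits suffice [9]. For linear sketches the optimal size is $\tilde\Theta(m/T^{2/3})$ [11, 12]. So the problem turns on whether an algorithm can beat all sketches.

**Streaming versus sketching.** Li, Nguyen and Woodruff [14], and later Ai et al. [2], showed that it cannot if it must handle streams of doubly exponential length. Jiang, Liu and Yu [10] recently reduced the length to a polynomial, following work on modular updates by Hosseini, Lovett and Yaroslavtsev [8]. All these reductions let an edge be present many times over. Kallaugher, Kapralov and Price [11] point out that their lower bound therefore does not cover algorithms that need a valid graph at all times.

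Kallaugher and Price [13] showed that this obstacle is real. On streams that stay in $\{0,1\}^D$, an update reveals the value of its coordinate. They use this to solve in $O(\log D)$ bits a problem whose sketches need $\tilde\Omega(D^{1/3})$ bits. That problem depends on the names of the coordinates, and they raise the possibility that graph problems also have better nonlinear algorithms. Lower bounds for simple graph streams have been proved one problem at a time, for example by Dark and Konrad [6].

**Our contribution.** We give two answers. If space is measured in terms of the final graph, with polylogarithmic dependence on the number of available vertex names, then linear sketches are optimal for every graph problem. To our knowledge this is the first equivalence theorem for simple graph streams. If space is measured in terms of the number of vertices, then sketches can be worse by an almost linear factor.

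The main technical step shows that a small-space algorithm cannot tell whether it is being fed a multigraph, provided the multigraph is hidden among many short-lived decoy edges. It cannot even tell the order of the hidden updates.

**Organization of the paper.** Section 2 fixes the model and Section 3 states the results. Section 4 describes the reduction and proves the equivalence. Section 5 proves the separation, and Section 6 lists open problems.

## 2 Preliminaries

**Notation.** We identify a graph with its 0/1 adjacency vector. A stream is *simple* if it starts from the empty graph, inserts only absent edges and deletes only present ones. Streams are fixed independently of the algorithm's randomness. A *graph problem* assigns to each graph a set of acceptable answers, the same set for isomorphic graphs. This includes approximation and promise problems. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in the number of vertices.

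**Algorithms and sketches.** An *$s$-bit algorithm*, $s\ge1$, has at most $2^s$ states between updates. It may use unlimited computation, read-only advice, a read-only random string and fresh coins. On streams for which it was not designed, we complete its transitions arbitrarily within the same set of states.

A *linear sketch of $s$ bits* is a random homomorphism from $\mathbb Z^{\binom N2}$ to an abelian group of order at most $2^s$, together with a decoder that knows the random choices. It is in particular an $s$-bit algorithm.

**Probability inequalities.** Entropy $\mathbb H$ and mutual information $I$ are measured in nats. We write $\mathrm{TV}$ for total variation distance and $\mathrm{KL}$ for relative entropy. Besides the Chernoff and Hoeffding bounds we use the following.

* If $Z_1,\dots,Z_R$ are independent, then $\sum_j I(Z_j;F)\le \mathbb H(F)$.
* $2\,\mathrm{TV}(P,Q)^2\le \mathrm{KL}(P\|Q)$, and $\mathrm{TV}(P,Q)^2\le\|\sqrt P-\sqrt Q\|_2^2\le \mathrm{KL}(P\|Q)$.

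**Lemma 1.** *Let $F$ be a function of independent fair bits $\xi_1,\dots,\xi_K$ that takes at most $2^s$ values. Let $\delta_j$ be the total variation distance between the laws of $F$ given $\xi_j=0$ and given $\xi_j=1$. Then $\sum_j\delta_j^2\le 2s$.*

**Proof.** Both conditional laws are at distance $\delta_j/2$ from the law of $F$, so $I(\xi_j;F)\ge\delta_j^2/2$. These terms sum to at most $s\ln 2$. ∎

## 3 Results

Our main result is the following equivalence.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a constant $C$ such that the following holds for all $m\ge2$ and $N\ge m^C$. Suppose an $s$-bit algorithm solves a graph problem with error at most $\delta$ on all simple streams on $N$ vertices that have length at most $N$ and whose final graph has at most $m$ edges. Then a linear sketch of $O(s\log m)$ bits solves the problem with error at most $\delta+\varepsilon$ on all $N$-vertex graphs with at most $m$ edges.*

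It follows from a simulation theorem that does not mention any problem, and so also applies to search problems. One fixed way of presenting a graph reduces every algorithm to a sketch.

**Theorem 2.** *For all $n\ge3$ and $\varepsilon\in(0,1)$ there are integers $B,q\le(n/\varepsilon)^{O(1)}$ and, for every graph $G$ on $[n]$, a random simple stream $\mathcal S(G)$ on $B$ disjoint blocks of $n$ vertices, with the following properties.*

1. *A random block $\beta$ receives the edges of $G$ and no deletions. Every other block receives at most two edges, which are later deleted. All insertions precede all deletions.*
2. *For every $s$-bit algorithm there are a decoder and a random matrix $A$ over $\mathbb Z_q$ with $O(\varepsilon^{-4}(s+\log\frac1\varepsilon))$ rows, both independent of $G$. For every $G$ with adjacency vector $x$, the output of the decoder on $Ax$ is within total variation distance $\varepsilon$ of the pair formed by $\beta$ and the algorithm's output on $\mathcal S(G)$.*

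Kallaugher, Kapralov and Price [11] proved the following. Let $H$ be a fixed connected graph with at least two edges and fractional vertex cover number $\tau$. Let $1\le T\le cm$ for a small constant $c>0$, and consider graphs with at most $m$ edges and maximum degree at most a suitable constant. A linear sketch that distinguishes no copy of $H$ from at least $T$ copies with probability $0.99$ needs $\Omega(m/T^{1/\tau})$ bits. If there are at least $T$ copies, a sketch of $\tilde O(m/T^{1/\tau})$ bits estimates their number to any constant relative error.

**Corollary 1.** *In this setting, let the number of vertices be a sufficiently large polynomial in $m$. Then approximately counting copies of $H$ on simple dynamic streams takes $\tilde\Theta(m/T^{1/\tau})$ bits. For triangles this is $\tilde\Theta(m/T^{2/3})$.*

**Proof.** Reduce the error to $0.005$ by repetition and apply Theorem 1 with $\varepsilon=0.005$. ∎

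For $T=\Theta(m)$, deletions thus raise the cost of triangle counting from polylogarithmic to $\tilde\Theta(m^{1/3})$. Here $m$ counts the *final* edges, and the intermediate graphs are polynomially larger. In [5], by contrast, $m$ bounds the graph at all times. The difference matters: when degrees stay bounded, an algorithm of [13] beats linear sketches by storing a sample of the current edges.

Finally, some restriction on the density in Theorem 1 is necessary.

**Theorem 3.** *For infinitely many $n$ there is a graph problem on $n$ vertices, with a promise and a one-bit answer, that has the following properties. An $\tilde O(n)$-bit algorithm solves it with error $o(1)$ on simple streams of any fixed polynomial length. Every linear sketch with error at most $1/3$ needs $\Omega(n^2/\log^4n)$ bits.*

Since $n^2$ bits store the whole graph, the lower bound is almost the largest possible. Table 1 compares the results with earlier work.

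| | Streams | Problems | Conclusion |
|---|---|---|---|
| [2, 14] | multigraphs, doubly exponential length | all | equivalence |
| [10] | multigraphs, polynomial length | all | equivalence |
| [13] | 0/1 vectors of dimension $D$ | depends on coordinate names | $O(\log D)$ versus $\tilde\Omega(D^{1/3})$ |
| Theorem 1 | simple, at most $N^{1/C}$ final edges | all graph problems | equivalence |
| Theorem 3 | simple, dense final graph | a graph problem | $\tilde O(n)$ versus $\tilde\Omega(n^2)$ |

*Table 1: Streaming algorithms compared with linear sketches.*

## 4 Our reduction

The reduction has two parts.

**Random multigraphs.** Insert a sum of many independent random multigraphs, and then delete everything except $G$. Conditioned on a sequence of memory states, the summands stay independent. Their sum is then almost invariant under many translations, and a short sketch locates $G$ up to such a translation. This scheme is due to [8, 10], and we claim no novelty for its conclusion. Lemmas 5 and 6 give a short proof of the version we need, using Ruzsa's covering argument and the random Fourier features of Rahimi and Recht [15].

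**Decoys.** The stream just described is not simple, so the algorithm may behave arbitrarily on it. We place it in one of many blocks and fill the others with decoys. By the direct-sum principle of information complexity [4], the algorithm knows almost nothing about a typical block. That principle alone is not enough, because our block is atypical, and the final deletions allow the algorithm to find it.

The new step, Lemma 3, shows that the block cannot be found *in time*. When we swap or cancel two of its updates, its earlier history is still masked by decoys that have not been deleted. Many decoys perform the same swap or cancellation, and which version they perform has no effect on the rest of the stream. So the change is never detected. Polynomially many such changes turn the multigraph stream into a plain insertion of $G$.

### 4.1 Reduction details

Let $U$ be the set of pairs of $[n]$, let $D=|U|$, and let $\rho=\varepsilon/8$. Let $R$ be the least positive integer with $D\ln(RD)\le\rho^3R$. Put
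$$\ell=RD^2,\qquad L=2\ell+2,\qquad q=RD+2.$$

A *schedule* is a sequence $g=(g_1,\dots,g_L)$ over $U\cup\{\bot\}$. In round $t$ it inserts $g_t$ if $t\le\ell$ and deletes $g_t$ if $t>\ell$. The symbol $\bot$ means no update. The *net vector* of $g$ is its insertions minus its deletions. Schedules need not be simple streams.

A *decoy* is a schedule that inserts at most two edges, which are distinct, and deletes exactly these. Let $\mathcal H$ be the list of all decoys, with the empty schedule listed twice, as $o$ and $o'$. Its length is $M\le 1+(1+DL^2)^2$. Put
$$B=\lceil 4\ell^6DM/\rho^2\rceil,\qquad \eta=\sqrt{sM/B}.$$
Both $B$ and $q$ are $(n/\varepsilon)^{O(1)}$. If $s>D$, Theorem 2 holds with $A$ the identity matrix. So we assume $s\le D$, which gives $2\ell^3\eta\le\rho$.

> **Pad**$(g)$
> 1. Choose $\beta\in[B]$ and $h_1,\dots,h_B\in\mathcal H$ uniformly and independently.
> 2. Replace $h_\beta$ by $g$.
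> 3. For $t=1,\dots,L$ and then for $b=1,\dots,B$, perform round $t$ of $h_b$ in block $b$.
>
> **Walk**$(x)$, for $x\in\{0,1\}^U$
> 1. Choose $Z_1,\dots,Z_R\in\{1,\dots,D\}^U$ uniformly and independently. Let $Y=\sum_jZ_j$.
> 2. For $j=1,\dots,R$, insert the multigraph $Z_j$ during the $j$th segment of $D^2$ rounds.
> 3. Delete $Y-x$ during the next $\ell$ rounds. Leave the last two rounds empty.

*Figure 1: The padded stream and the random schedule.*

In Walk, each multigraph is listed in lexicographic order and followed by empty rounds. Note that $Y-x\ge0$ and that the net vector is $x$.

Let $g^x$ be the schedule that inserts the edges of $x$ in lexicographic order in its first rounds and does nothing else. We define $\mathcal S(G)=\mathrm{Pad}(g^x)$. This stream is simple and has property 1 of Theorem 2.

### 4.2 Theoretical analysis

For Lemmas 2–4, fix the algorithm's random string, its coins for each pair of a round and a block, and its coins for the output. It is now deterministic. Let $\mathrm{Out}(g)$ be the joint law of $\beta$ and the final state on $\mathrm{Pad}(g)$.

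For distinct entries $u,v$ of $\mathcal H$, the *$\{u,v\}$-mask* is the array $(h_b)_{b\neq\beta}$ with each entry in $\{u,v\}$ replaced by a star. Given the mask, the starred entries are independent fair choices between $u$ and $v$.

**Lemma 2.** *Let $F(h_1,\dots,h_B)$ take at most $2^s$ values. Condition on $\beta$ and the $\{u,v\}$-mask, and consider the total variation distance between the laws of $F$ when $h_\beta$ is set to $u$ and to $v$. Its expectation is at most $\eta$.*

**Proof.** Let $\delta_b$ be this distance when $\beta=b$. It depends only on the mask of the blocks other than $b$. Now draw all $B$ entries at random and mask them all. By Lemma 1, the sum of $\delta_b^2$ over the starred blocks is at most $2s$. Block $b$ is starred with probability $2/M$, independently of $\delta_b$. Hence $\frac2M\sum_b\mathbb E\,\delta_b^2\le2s$, and Cauchy–Schwarz gives $\mathbb E\,\delta_\beta\le\eta$. ∎

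The next lemma allows a local change to a schedule, however far the rest of it is from being simple.

**Lemma 3.** *Let $W=\{t,\dots,t'\}$ be a window of rounds with $t\le\ell$ and $t'\le2\ell$. Let $u,v$ be distinct entries of $\mathcal H$, other than $o$, that are empty before $W$ and agree after $W$. Suppose the schedules $g,g'$ agree outside $W$, and inside $W$ they equal $u$ and $v$, respectively. Then*
$$\mathrm{TV}(\mathrm{Out}(g),\mathrm{Out}(g'))\le\ell\eta.$$

**Proof.** Let $\sigma$ be the state after round $t-1$. For $b\ne\beta$, let $V_b$ be a star if $h_b\in\{u,v\}$, and the restriction of $h_b$ to $W$ otherwise.

Define $\Psi(\beta,\sigma,V)\in[0,1]$ as follows. Start in state $\sigma$ and run the rounds of $W$. Starred blocks follow $u$ or $v$ by independent fair coins, and the other blocks $b\neq\beta$ follow $V_b$. Then $\Psi$ is the total variation distance between the laws of the resulting state when block $\beta$ follows $u$ and when it follows $v$.

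*Step 1: the distance in the lemma is at most $\mathbb E\,\Psi$.* Condition on $\beta$ and the $\{u,v\}$-mask. Since $u$ and $v$ agree outside $W$, this fixes every update outside $W$, in the same way for $g$ and $g'$. So it fixes $\sigma$, $V$, and the map from the state after round $t'$ to the final state. The conditional distance is therefore at most $\Psi(\beta,\sigma,V)$.

*Step 2: erasing the past.* The law of $(\beta,\sigma,V)$ depends on $g$ only through $g_1,\dots,g_{t-1}$. We claim that replacing the first nonempty one of these entries, say $g_r=e$, by $\bot$ changes this law by at most $\eta$.

Let $w$ be the decoy that inserts $e$ in round $r$ and deletes it in round $L$. Neither $o$ nor $w$ belongs to $\{u,v\}$, and both are empty in rounds $r+1,\dots,t'$. So the $\{o,w\}$-mask determines $V$, and it determines all updates outside block $\beta$ in rounds $r+1,\dots,t-1$. Consequently $(\beta,\sigma,V)$ is a function of $\beta$, this mask, and the state after round $r$. It is the same function before and after the erasure.

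Up to round $r$, block $\beta$ follows $w$ before the erasure and $o$ after it. Lemma 2, with $F$ the state after round $r$, proves the claim. Erasing all entries before $W$, from first to last, therefore changes $\mathbb E\,\Psi$ by at most $(t-1)\eta$.

*Step 3: an empty past.* Now block $\beta$ is empty before $W$, as are $u$ and $v$. So $\Psi$ is exactly the distance in Lemma 2 for the pair $u,v$, with $F$ the state after round $t'$. Hence $\mathbb E\,\Psi\le\eta$.

The total is at most $t\eta\le\ell\eta$. ∎

**Lemma 4.** *If $g$ has net vector $x\in\{0,1\}^U$ and its last two rounds are empty, then $\mathrm{TV}(\mathrm{Out}(g),\mathrm{Out}(g^x))\le\rho$.*

**Proof.** Lemma 3 covers two kinds of move.

* *Swap.* Exchange different entries $a,a'$ in rounds $t,t+1\le\ell$. Take $u$ with $(a,a')$ in these rounds and $v$ with $(a',a)$. Both have $(a,a')$ in the last two rounds and are empty elsewhere.
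* *Cancel.* If $g_\ell=e$ and the first deletion of $g$ is $g_{t'}=e$, replace both by $\bot$. Take $W=\{\ell,\dots,t'\}$, let $u$ consist of these two updates, and let $v=o'$.

Suppose a deletion remains, and let $e$ be the first deleted edge. Since $x\ge0$, the edge $e$ is also inserted. Move such an insertion to round $\ell$ by fewer than $\ell$ swaps, and cancel it. After at most $\ell^2$ moves, only the insertions of $x$ remain. At most $\ell^2$ further swaps give $g^x$. The total distance is at most $2\ell^3\eta\le\rho$. ∎

We next analyze the algorithm on $\mathrm{Pad}(\mathrm{Walk}(x))$. Let $\omega$ consist of the algorithm's randomness, $\beta$, and the decoys. Let $\bar\sigma=(\sigma_1,\dots,\sigma_R)$ list the states after the $R$ segments, and let $\sigma_0$ be the initial state. The law of $(\omega,\bar\sigma,Y)$ does not depend on $x$. The pair formed by $\beta$ and the output can be written as $f(\omega,\sigma_R,Y-x)$ for a fixed function $f$.

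Given $(\omega,\bar\sigma)$, the vectors $Z_j$ are independent. Each is uniform on the set $\mathcal Z_j$ of vectors that lead from $\sigma_{j-1}$ to $\sigma_j$ in segment $j$. Let $\nu$ be the conditional law of $Y$, and for $v\in\mathbb Z^U$ define
$$d(v)=\big\|\sqrt{\nu}-\sqrt{\nu(\cdot-v)}\big\|_2 .$$
Then $d(-v)=d(v)$, and the conditional laws of $Y-x$ and $Y-c$ are within total variation distance $d(x-c)$.

Let $\mathcal C\subseteq\{0,1\}^U$ be a maximal set with $d(c-c')>2\rho$ for all distinct $c,c'\in\mathcal C$. By maximality, every $x\in\{0,1\}^U$ satisfies $d(x-c)\le2\rho$ for some $c\in\mathcal C$.

**Lemma 5.** *With probability at least $1-3\rho$ over $(\omega,\bar\sigma)$, we have $|\mathcal C|\le6\cdot2^s/\rho$.*

**Proof.** Choose $j\in[R]$ uniformly. The vector $Y$ takes at most $(RD)^D$ values. By conditional independence,
$$\mathbb E_j\, I(Z_j;Y\mid\omega,\bar\sigma)\le D\ln(RD)/R\le\rho^3 .$$
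Let $\nu_z$ be the law of $Y$ given $(\omega,\bar\sigma)$ and $Z_j=z$. The left side is the expectation of $\mathrm{KL}(\nu_{Z_j}\|\nu)$. Call $z\in\mathcal Z_j$ *good* if $\|\sqrt{\nu_z}-\sqrt\nu\|_2\le\rho$. By Markov's inequality, $Z_j$ is good with probability at least $1-\rho$. So with probability at least $1-2\rho$, at least half of $\mathcal Z_j$ is good.

Given $\omega$ and $Z_1,\dots,Z_{j-1}$, the set $\mathcal Z_j$ is the class of a uniform point in a partition of $\{1,\dots,D\}^U$ into at most $2^s$ classes. So $|\mathcal Z_j|\ge\rho2^{-s}D^D$ with probability at least $1-\rho$. When both events hold, the set $\mathcal G$ of good vectors has size at least $\rho2^{-s-1}D^D$.

The law $\nu_{z'}$ is the translate of $\nu_z$ by $z'-z$. The triangle inequality thus gives $d(z'-z)\le2\rho$ for $z,z'\in\mathcal G$. Hence the sets $\mathcal G+c$, for $c\in\mathcal C$, are pairwise disjoint. They lie in $\{1,\dots,D+1\}^U$, which has at most $eD^D$ points. The bound follows. ∎

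We now choose the sketch. For $a\in\mathbb Z_q^U$ let $\chi_a(y)=e^{2\pi i\,a\cdot y/q}$ and
$$P(a)=q^{-D}\Big|\sum_y\sqrt{\nu(y)}\,\chi_a(y)\Big|^2 .$$
The supports of $\nu$ and of its translates by vectors in $\{-1,0,1\}^U$ lie in $\{0,\dots,q-1\}^U$. By Parseval's identity, $P$ is therefore a probability distribution, and for $x,c\in\{0,1\}^U$,
$$d(x-c)^2=\mathbb E_{a\sim P}\,|\chi_a(x)-\chi_a(c)|^2. \tag{1}$$
Let the rows $a_1,\dots,a_k$ of $A$ be independent samples from $P$, where $k=\lceil8\rho^{-4}\ln(12\cdot2^s/\rho^2)\rceil$.

**Lemma 6.** *Suppose $|\mathcal C|\le6\cdot2^s/\rho$. From $Ax$ one can compute $\hat c\in\mathcal C$ such that, for each fixed $x$, $d(x-\hat c)\le3\rho$ with probability at least $1-\rho$.*

**Proof.** Let $\hat c$ minimize $\frac1k\sum_i|\chi_{a_i}(x)-\chi_{a_i}(c)|^2$ over $c\in\mathcal C$. This quantity depends on $x$ only through $Ax$. Its terms lie in $[0,4]$. By (1) and Hoeffding's inequality, it is within $\rho^2$ of $d(x-c)^2$ for all $c\in\mathcal C$, except with probability $2|\mathcal C|e^{-k\rho^4/8}\le\rho$. Some $c$ has $d(x-c)^2\le4\rho^2$, so then $d(x-\hat c)^2\le6\rho^2$. ∎

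**Proof of Theorem 2.** The random choices of the sketch are $(\omega,\bar\sigma,A)$. The decoder computes $\hat c$, draws a fresh $Y'\sim\nu$, and returns $f(\omega,\sigma_R,Y'-\hat c)$.

For fixed $(\omega,\bar\sigma,A)$, its output is within distance $d(x-\hat c)$ of $f(\omega,\sigma_R,Y-x)$ with $Y\sim\nu$. By Lemmas 5 and 6, its output is therefore within $3\rho+\rho+3\rho$ of the result of running the algorithm on $\mathrm{Pad}(\mathrm{Walk}(x))$.

Now apply Lemma 4 to each value of $\mathrm{Walk}(x)$ and of the algorithm's randomness. It shows that this result is within $\rho$ of the result on $\mathcal S(G)$. The total is $8\rho=\varepsilon$. ∎

**Proof of Theorem 1.** Let $n=\lceil4m^2/\varepsilon\rceil$ and choose a uniformly random map $\phi:[N]\to[n]$. It induces a linear map on adjacency vectors, in which pairs with equal images are dropped. A graph $G$ with at most $m$ edges has at most $2m$ non-isolated vertices, and $\phi$ is injective on them with probability at least $1-\varepsilon/2$.

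Apply Theorem 2 with error $\varepsilon/2$, and choose $C$ so that $N\ge Bn$. When $\phi$ is injective on the non-isolated vertices, the stream $\mathcal S(\phi(G))$ has length at most $m+4B\le N$. Its final graph, viewed on $N$ vertices, is isomorphic to $G$. So the algorithm's answer is acceptable for $G$ with probability at least $1-\delta$. The composition of $\phi$ with $A$ is the required sketch. It has $k\log_2 q=O(s\log m)$ bits. ∎

## 5 Lower bound for sketches of dense graphs

We now prove Theorem 3, with notation local to this section. Two players each hold a table and a pointer into the other's table. Such problems separate one-way from simultaneous communication, in the spirit of [3].

We encode the inputs so that both pointers, and most vertex identities, become readable while a constant fraction of the pairs must still be updated. As in [13], these late updates reveal the values of their pairs. Vertex identities come from robustly self-ordered graphs, introduced by Goldreich and Wigderson [7]. The tables are read by list decoding a Reed–Muller code along lines, as in Sudan, Trevisan and Vadhan [16].

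### 5.1 The problem

Let $g$ be large, let $\mathbb F$ be the field of size $r=2^g$, and put $w=2g^2$ and $n=rw$. Let $p=10^{-4}$ and $\gamma=p^2/25$. Let $\Lambda$ be a large constant and $\kappa=\lfloor\gamma r/(30\Lambda)\rfloor$.

Divide $[n]$ into classes $V_\alpha$ of size $w$, indexed by $\alpha\in\mathbb F$, and order $\mathbb F$ arbitrarily. For $\alpha<\alpha'$, split $V_\alpha\times V_{\alpha'}$ into two *cells* of shape $(w/2)\times w$, one for each player. Both cells are located at the point $(\alpha,\alpha')\in\mathbb F^2$. Pairs inside a class belong to player 1 and to no cell. The set $E_i$ of pairs of player $i$ has size at least $n^2/5$.

Fix a grid $\Gamma=\Gamma_0\times\Gamma_0\subseteq\mathbb F^2$ with $|\Gamma_0|=\kappa+1$. Its size is $K=\Theta(n^2/\log^4n)$. For $y\in\{0,1\}^\Gamma$, let $P_y$ be the polynomial of degree at most $\kappa$ in each variable that extends $y$.

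**Lemma 7.** *There are graphs $F^i_j\subseteq E_i$, for $i\in\{1,2\}$ and $j\in\Gamma$, and an injective map $\mathrm{enc}:\mathbb F\to\{0,1\}^{(w/2)\times w}$ with the following properties. Write $F_J=F^1_{j_1}\cup F^2_{j_2}$ for $J=(j_1,j_2)$.*

1. *Each row of the adjacency matrix of $F_J$ has at least $n/3$ ones, and any two rows differ in at least $n/3$ places.*
2. *If a permutation $\mu$ moves $z$ vertices, then $|F_J\triangle\mu(F_{J'})|\ge zn/60$. If $J\ne J'$, this quantity is at least $n^2/60$.*
3. *In every encoding, each row and each column has at most a $2p$ fraction of ones.*
4. *No $\Lambda$ distinct encodings all agree on a set of at least $\gamma w^2/3$ positions.*

**Proof.** Choose the graphs uniformly at random, and let each bit of each encoding be 1 independently with probability $p$. Properties 1 and 3 and injectivity follow from Chernoff and union bounds. Property 4 fails with probability at most $r^\Lambda2^{w^2}(2(1-p)^\Lambda)^{\gamma w^2/3}$, which is $o(1)$ for large $\Lambda$.

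For property 2, compare $F_J(\mu(e))$ with $F_{J'}(e)$ for each pair $e$. Let $Q$ count the comparisons between two different random bits. Then $Q\ge z(n-2)/2$, and $Q\ge n^2/5$ if $J\ne J'$. Each bit occurs in at most two comparisons, so at least $Q/3$ of them involve disjoint bits. By Hoeffding's inequality, there are at least $Q/12$ mismatches, except with probability $e^{-Q/24}$. Take a union bound over the $K^4$ choices of $J,J'$ and the at most $n^z$ permutations that move $z$ vertices. ∎

Player $i$ holds $j_i\in\Gamma$ and $y_i\in\{0,1\}^\Gamma$. The graph $X^i\subseteq E_i$ is obtained from $F^i_{j_i}$ by adding, modulo 2, the matrix $\mathrm{enc}(P_{y_i}(\zeta))$ to the player's cell at each point $\zeta$. Let $X=X^1\cup X^2$. By property 3, each row of $X$ differs from the same row of $F_{(j_1,j_2)}$ in at most $2pn$ places.

The input is promised to be isomorphic to such a graph $X$ with $y_1(j_2)=y_2(j_1)$, and the answer is this common bit. The algorithm below finds the bit without being told the isomorphism, so the answer is well defined.

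**Lemma 8.** *Every linear sketch with error at most $1/3$ has $\Omega(K)$ bits.*

**Proof.** Choose $j_1,j_2$ and the answer uniformly, and choose the tables uniformly subject to the promise. Fix the randomness of an $s$-bit sketch. Give the decoder $j_1,j_2$ and the sketches of $X^1$ and $X^2$, whose sum is the sketch of $X$.

Given the pointers and the answer, these two sketches are independent. For fixed $j_1$, the sketch of $X^1$ is a function of $y_1$. By Lemma 1, its laws under the two answers are within distance $\sqrt{2s/K}$ on average over $j_2$. The same holds for $X^2$ with the roles exchanged. So the success probability is at most $1/2+\sqrt{2s/K}$. ∎

### 5.2 The streaming algorithm

Choose three independent samples $S_1,S_2,S_3$ of pairs, each at rate $g^4/n$, and maintain the current values of the sampled pairs. Also choose $g$ random nonzero slopes in $\mathbb F$.

For $J=(j_1,j_2)$, consider the lines through $j_1$ or $j_2$ with these slopes. Let $Q_J$ be the graph of all pairs in cells on these lines. A line of nonzero slope takes each value once in each coordinate, so $Q_J$ has maximum degree at most $4gw$.

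Initially and after each update, the algorithm computes the following. Ties are broken by a fixed rule.

1. It finds the $(\mu,J)$ for which $\mu(F_J)$ disagrees with the current graph on the fewest pairs of $S_1$.
2. It gives each vertex $v$ a *label* $\lambda(v)\in[n]$. This is the $a$ that minimizes the number of $u$ with $uv\in S_2$ for which the current value of $uv$ differs from $F_J(a,\mu^{-1}(u))$.
3. The *owner* of a label is the vertex that currently has it and has held it for the longest uninterrupted time.
4. A pair $uv$ is *watched* if $u$ owns a label $a$ with $\{a,\lambda(v)\}\in Q_J$.

When a watched pair is updated, the algorithm *records* its new value, which is known because the stream is simple. The record is maintained while the pair stays watched and is discarded otherwise.

At most $4gwn$ pairs are watched at any time. The samples have size $\tilde O(n)$ with probability $1-o(1)$, and the algorithm aborts if they do not. So the space is $\tilde O(n)$ bits.

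For the analysis, rename the vertices so that the final graph is $X$. Let $J^*$ be its pair of pointers and $F=F_{J^*}$.

**Lemma 9.** *With probability $1-o(1)$ over $S_1,S_2$, the following holds. At the end, $J=J^*$ and $\lambda(v)=v$ for all $v$. Moreover, there is a set $Z$ of at least $\gamma n^2$ pairs, determined by the stream and $S_1,S_2$, such that every pair of $Z\cap Q_{J^*}$ has a record at the end.*

**Proof.** Let $X_t$ be the graph at time $t$. Call $v$ *settled* at time $t$ if, from time $t$ on, its row always differs from its final row in at most $pn$ places. Initially no vertex is settled, and each update settles at most two. Let $t_0$ be the first time at which at most $pn/10$ vertices are unsettled, and let $Y$ be the set of these vertices. Then $|Y|\ge pn/10-2$. For $t\ge t_0$,
$$|X_t\triangle F|\le |Y|n+pn^2/2+pn^2\le2pn^2 .$$

*Pointers.* The sample $S_1$ estimates any given $|X_t\triangle\mu(F_J)|$ to within $pn^2$, except with probability $e^{-\Omega(ng^4)}$. A union bound covers all $t,\mu,J$. So for $t\ge t_0$, the chosen $(\mu,J)$ satisfies $|X_t\triangle\mu(F_J)|\le4pn^2$, and hence $|F\triangle\mu(F_J)|\le6pn^2$. By property 2, $J=J^*$ and $\mu$ moves at most $0.036n$ vertices.

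*Labels.* Let $v$ be settled at time $t\ge t_0$. Its current row is within $3pn$ of row $v$ of $F$. So its distance from $u\mapsto F(a,\mu^{-1}(u))$ is at most $0.04n$ for $a=v$. By property 1, the distance is at least $n/4$ for $a\ne v$. The sample $S_2$ is independent of $\mu$ and $J$. Chernoff and union bounds therefore give $\lambda(v)=v$ for all such $v$ and $t$, with probability $1-o(1)$. This includes every vertex at the end of the stream.

*Owners.* Let $Y'$ be the set of labels held by members of $Y$ at time $t_0$. A vertex $u\notin Y$ holds label $u$ from time $t_0$ on. Any vertex that takes precedence over $u$ for this label must also have held it at time $t_0$, and so belongs to $Y$. Hence each $u\notin Y\cup Y'$ owns label $u$ at all times $t\ge t_0$.

*Records.* Let $v\in Y$ become settled at time $t_v>t_0$. At that time its row still differs from its final row in at least $pn-1$ places. Since $|Y\cup Y'|\le pn/5$, at least $pn/2$ of these places are vertices $u\notin Y\cup Y'$. Put all such pairs $uv$ into $Z$. Then $|Z|\ge|Y|\,pn/2\ge\gamma n^2$.

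Each such pair is updated after time $t_v$. If it lies in $Q_{J^*}$, it is watched at all times from $t_v$ on. So it has a record at the end. ∎

**Proof of Theorem 3.** Lemma 8 gives the lower bound. It remains to decode the answer when the conclusion of Lemma 9 holds.

Discard from $Z$ the pairs inside classes, and the pairs in cells that lie on an axis-parallel line through $j_1$ or $j_2$. This removes $O(nw)$ pairs. One player, say player 1, has at least $\gamma n^2/3$ of the remaining pairs.

Call a cell of this player *rich* if it contains at least $\gamma w^2/3$ of them. The player has at most $r^2/2$ cells, each of size $w^2/2$, so at least $\gamma r^2/3$ cells are rich. Each lies on exactly one of the $r-1$ lines through $j_2$ with nonzero slope. At least $\gamma r/6$ of these lines therefore contain at least $\gamma r/6$ rich cells each. The slopes were chosen independently of $Z$, so one of these lines was chosen with probability $1-o(1)$.

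Without looking at $S_3$, the algorithm can thus select a player $i$ and a line through $j_{3-i}$ that contains $h\ge\gamma r/6$ cells of player $i$ with at least $\gamma w^2/3$ records each. Since it knows $F$ and the labels, it can convert these records into bits of the encodings. It lists all polynomials of degree at most $2\kappa$ on the line that are consistent with them. The restriction of $P_{y_i}$ is on the list.

The list has fewer than $2\Lambda$ members. To see this, suppose that there are $2\Lambda$ of them. By property 4, they take fewer than $\Lambda$ values at each of the $h$ points, so at least $\Lambda$ pairs of them agree there. Each of the fewer than $2\Lambda^2$ pairs agrees on at most $2\kappa$ points. This gives $h\le4\kappa\Lambda<\gamma r/6$, a contradiction.

A wrong member of the list differs from the true restriction at $h-2\kappa\ge\gamma r/10$ or more of these points. As enc is injective, it predicts the wrong value for at least that many pairs. The sample $S_3$ contains one of them, except with probability $e^{-\Omega(g^2)}$. So with probability $1-o(1)$, only the true restriction is consistent with $S_3$. Its value at $j_{3-i}$ is $y_i(j_{3-i})$, which is the answer. ∎

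## 6 Conclusions

When space is measured by the final graph and the vertex set is polynomially larger than that graph, simple dynamic streams are no easier than linear sketching. Sketching lower bounds of this form now hold for all one-pass algorithms, including the tight bounds for triangle and subgraph counting. For dense graphs, a nonlinear algorithm can be far better than every sketch.

The exponent $C$ in Theorem 1 is large, and we have not tried to reduce it. The theorem therefore does not preserve the exponent of a lower bound stated as a power of the number of vertices. The main open case is that of bounded-degree graphs with $\Theta(N)$ edges. It is also open whether a natural problem separates the two models as the problem of Theorem 3 does. Finally, our streams have large intermediate graphs, so they do not address triangle counting on streams of length $O(m)$, which is asked about in [9].
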